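\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\var}{\text{-var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Isoperimetry without Young Pairing:\\ Exact Tails for the Variation of Gaussian Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the rough path above a Gaussian process whose covariance has finite $\rho$-variation, $\rho<2$. Let $\psi$ be Taylor's function $x^{2\rho}/(\log\log(1/x))^{\rho}$ near zero and $x^q$ near infinity. We show that the $q$-th root of the $\psi$-variation has a Gauss tail if and only if Cameron--Martin paths have finite $q$-variation, and we identify the constant in the exponent. Complementary Young regularity is not assumed: a matrix Khintchine inequality takes the place of Young integration. The statement fails for every $\rho>2$, even when a lift exists. As a consequence, the Cass--Litterer--Lyons estimate holds for all $\rho<2$. For fractional Brownian rough paths we also compute the limiting $\psi$-variation for arbitrary $\psi$. For L\'evy's area and Taylor's function it equals $1/\pi$.
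\end{abstract}

\section{Introduction}

The fine regularity of a random path is often best described by its generalized variation. By a \emph{gauge} we mean a continuous, nondecreasing $\psi:[0,\infty)\to[0,\infty)$ which vanishes only at $0$. For a rough path $\X$ on $[0,1]$ set
\[
V_\psi(\X)=\sup_{D}\sum_{t_i\in D}\psi\big(\|\X_{t_i,t_{i+1}}\|\big),
\]
where $D$ runs over dissections and $\|\cdot\|$ is the Carnot--Carath\'eodory (CC) norm; the appendix collects notation. The gauges of \emph{Taylor's variation} \cite{Ta} are
\[
\psi_{p,2}(x)=x^p\big(\log\log (1/x)\big)^{-p/2}\ \text{ for }x\le e^{-e},\qquad \psi_{p,2}(x)=x^p\ \text{ otherwise.}
\]

Let $X$ be a continuous, centered Gaussian process in $\R^d$, started at $0$, with independent components and covariance of finite two-dimensional $\rho$-variation. Write $\HH$ for its Cameron--Martin space and put $p=2\rho$. If $1\le\rho<2$, then $X$ has a natural lift $\X$ \cite{FVa}. For $\rho<3/2$, Friz and Oberhauser \cite{FO} proved that the ``norm''
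\[
\|\X\|_{\psi_{p,2}\var}=\inf\{u>0:V_{\psi_{p,2}}(\delta_{1/u}\X)\le1\}
\]
has a Gauss tail, and they showed that $\psi_{2,2}$ is optimal for L\'evy's area. Their tool for the tail is Borell's inequality, in the form of a \emph{generalized Fernique estimate}; see also \cite{FO2,DOR}.

This has since been extended in two directions. First, the Gauss tail of the norm is now known to follow from moment bounds on increments alone (see \cite[Appendix A]{FV} and Holden--Yuan \cite{HY}), so it holds for all $\rho<2$. For the variation itself this gives a tail bound no better than $\exp(-cx^{1/\rho})$, which is too weak to integrate the Jacobian of a rough differential equation. Second, Cass, Litterer and Lyons \cite{CLL} obtained the much stronger tail $\exp(-cx^{2/q})$ for a localized $p'$-variation, $p'>p$; see also \cite{FR}. They assume \emph{complementary Young regularity},
\begin{equation}\label{CYR}
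\HH\subset C^{q\var}\quad\text{with}\quad 1/q+1/p'>1,
\end{equation}
so that $\X$ can be translated by Young integration. Condition \eqref{CYR} is automatic for $\rho<3/2$ and is known in many further examples \cite{FGGR}. It is imposed in most applications of Gaussian rough paths (cf.\ \cite{GK}), but it can fail for every $\rho\in[3/2,2)$, see Remark \ref{rem:fail}.

Our main result combines Taylor's gauge with the stronger tail, drops \eqref{CYR}, and is exact on the logarithmic scale.

\begin{theorem}[Exact tail of Taylor's variation]\label{thm:main}
Let $1\le\rho<2$, $p=2\rho$ and $1\le q\le p$. Let $\psi=\psi_{p,2}$ on $[0,1]$ and $\psi(x)=x^q$ for $x\ge1$. Then
\[
\lim_{x\to\infty}\frac1{x^2}\log\PP\big(V_\psi(\X)^{1/q}>x\big)=-\frac1{2\sigma_q^2},
\]
where $\sigma_q=\sup_{|h|_\HH\le1}\|S_3(h)\|_{q\var}\in[0,\infty]$. In particular, $V_\psi(\X)^{1/q}$ has a Gauss tail if and only if $\HH\subset C^{q\var}$. This is always the case for $q\ge\rho$.
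\end{theorem}

Since $\psi(x)/x^q$ is nondecreasing and $\psi(1)=1$,
\begin{equation}\label{normV}
\|\X\|_{\psi_{p,2}\var}=\|\X\|_{\psi\var}\le\max\big(1,V_\psi(\X)^{1/q}\big).
\end{equation}
So the Gauss tail of \cite{FO} is contained in Theorem \ref{thm:main}, and the choice $q=\rho$ doubles the tail exponent which the norm provides. The Cass--Litterer--Lyons estimate and the moments of the Jacobian follow for all $\rho<2$ (Corollary \ref{cor:CLL}). The range of $\rho$ cannot be enlarged: for $\rho=2$ there need not be a natural lift \cite{CQ}, and for every $\rho>2$ the conclusion fails for some process which does have one (Proposition \ref{prop:counter}).

To apply Borell's inequality one must control the cross integrals $\int h\,\mathrm{d}X$ for all $h\in\HH$ simultaneously. For fixed $h$ these are Wiener integrals, but without \eqref{CYR} Young's estimate says nothing about the supremum over $h$. We regard the cross integrals over the dyadic intervals of one generation as a Gaussian random matrix acting on $h$, and bound its operator norm. This suffices to show that all mixed terms in $\X(\omega+h)$ are negligible when $h$ is large.

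The same estimate yields exact regularity results. For a gauge $\psi$ define
\begin{equation}\label{Lambda}
\Lambda_p(\psi)=\inf\Big\{\lambda>0:\int_0^1\exp\Big(-x^2\big(\lambda/\psi(x)\big)^{2/p}\Big)\frac{\mathrm{d}x}{x}<\infty\Big\}\in[0,\infty],
\end{equation}
so that $\Lambda_p(\psi_{p,2})=1$. The simplest case is that of L\'evy's area
\[
A_{s,t}=\frac12\int_s^t\big(B^1_{s,u}\,\mathrm{d}B^2_u-B^2_{s,u}\,\mathrm{d}B^1_u\big)
\]
of a planar Brownian motion, where \cite[Theorem 1]{FO} takes the following sharp form.

\begin{theorem}[Exact regularity and integrability of L\'evy's area]\label{thm:levy}
Write $V_\psi(A)=\sup_D\sum_i\psi(|A_{t_i,t_{i+1}}|^{1/2})$.

(i) For every gauge $\psi$, almost surely,
\[
\lim_{\delta\downarrow0}\sup_{|D|<\delta}\sum_{t_i\in D}\psi\big(|A_{t_i,t_{i+1}}|^{1/2}\big)=\frac{\Lambda_2(\psi)}{\pi},
\]
and $V_\psi(A)$ is finite if and only if $\Lambda_2(\psi)$ is.

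(ii) Let $\psi$ be as in Theorem \ref{thm:main} with $p=2$. Then, as $x\to\infty$,
\[
\log\PP\big(V_\psi(A)^{1/q}>x\big)\sim-\pi x^2 .
\]
The same holds for the norm $\inf\{u>0:V_\psi(A/u^2)\le1\}$ in place of $V_\psi(A)^{1/q}$.
\end{theorem}

Thus for $q=1$ the variation itself, with no root taken, has a Gauss tail. Part (i) is proved for all homogeneous functions of the fractional Brownian signature (Theorem \ref{thm:exact}). For real-valued processes and gauges of Taylor's type, exact limits are due to Taylor \cite{Ta} for Brownian motion, to Dudley and Norvai\v{s}a \cite{DN} for fractional Brownian motion, and to Basse-O'Connor and Weber \cite{BW} for Hermite processes.

\section{A Two-sided Fernique Theorem}

The upper bound below is the isoperimetric argument of \cite{FO,DOR}. We arrange it so that no constant is lost, and we pair it with the usual Cameron--Martin lower bound. Throughout, $-1/0=-\infty$, and $C$ denotes constants which may change from line to line.

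\begin{theorem}\label{thm:fernique}
Let $(\mathbb B,\HH,\mu)$ be an abstract Wiener space and $\Omega_0$ a Borel set of full measure. Let $f:\mathbb B\to[0,\infty]$ be Borel, $g:\HH\to[0,\infty)$ and $c>0$. Assume that for every $\eps\in(0,1)$ there are a Borel set $E$ with $\mu(E)\ge1/2$ and a constant $C_\eps$ such that
\begin{equation}\label{sandwich}
g((1-\eps)h)-c\eps|h|_\HH-C_\eps\le f(\omega+h)\le g((1+\eps)h)+c\eps|h|_\HH+C_\eps
\end{equation}
whenever $\omega\in E$, $h\in\HH$ and $\omega+h\in\Omega_0$. Put $m(r)=\sup_{|h|_\HH\le r}g(h)$. Let $\underline\sigma$ and $\overline\sigma$ be the lower and upper limits of $m(r)/r$ as $r\to\infty$, and assume $\overline\sigma<\infty$. Then
\begin{equation}\label{limits}
\liminf_{x\to\infty}\frac{\log\mu(f>x)}{x^2}=-\frac1{2\underline\sigma^2},\qquad
\limsup_{x\to\infty}\frac{\log\mu(f>x)}{x^2}=-\frac1{2\overline\sigma^2}.
\end{equation}
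\end{theorem}

\begin{proof}
By Borell's inequality \cite[Theorem 4.3]{Le}, the set $E+\{h:|h|_\HH\le r\}$ has inner measure at least $1-e^{-r^2/2}$. Hence
\begin{equation}\label{up}
\mu\big(f>m((1+\eps)r)+c\eps r+C_\eps\big)\le e^{-r^2/2}.
\end{equation}
Next pick $h$ with $|h|_\HH\le r$ and $g((1-\eps)h)>m((1-\eps)r)-1$, and let $\hat h$ be the associated Gaussian variable. Since $\mu(E\cap\{\hat h\le r\})\ge1/4$, the Cameron--Martin formula gives
\[
\mu(E+h)=\int_Ee^{-\hat h-|h|_\HH^2/2}\,\mathrm{d}\mu\ge\tfrac14e^{-r-r^2/2},
\]
and therefore
\begin{equation}\label{low}
\mu\big(f>m((1-\eps)r)-c\eps r-C_\eps-1\big)\ge\tfrac14e^{-r-r^2/2}.
\end{equation}
Using \eqref{up} and \eqref{low} for all large $r$, and then letting $\eps\downarrow0$, shows that both limits in \eqref{limits} lie in $[-1/(2\underline\sigma^2),-1/(2\overline\sigma^2)]$. If $m(r_n)/r_n\to\sigma$ with $r_n\to\infty$, then \eqref{up} at $r=r_n/(1+\eps)$ and \eqref{low} at $r=r_n/(1-\eps)$ show in the same way that $-1/(2\sigma^2)$ lies between the two limits. Take $\sigma=\underline\sigma$ and $\sigma=\overline\sigma$.
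\end{proof}

\section{Regularity of stochastic processes}

We record two properties of \eqref{Lambda}. A change of variables gives $\Lambda_p(\psi(c\,\cdot))=c^p\Lambda_p(\psi)$. Also
\begin{equation}\label{small}
\Lambda_p(\psi)<\infty\quad\Longrightarrow\quad\psi(x)=o(x^p)\ \text{ as }x\downarrow0,
\end{equation}
because the integral over $[x,2x]$ is at least $\exp(-4x^2(\lambda/\psi(x))^{2/p})\log2$.

The next proposition uses Taylor's separation into good and bad intervals \cite{Ta}. Related sufficient conditions are in \cite{FO,BW,HY}; what we need here is the sharp constant, for an arbitrary gauge.

\begin{proposition}\label{prop:test}
Let $\xi(I)\in[0,\infty)$ be random variables indexed by the closed intervals $I\subset[0,1]$ and increasing in $I$. Assume that
\begin{equation}\label{subg}
\PP\big(\xi(I)>x|I|^{1/p}\big)\le Ce^{-\eta x^2}\quad\text{for all $I$ and $x>0$.}
\end{equation}
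If $\Lambda_p(\psi)<\infty$, then almost surely
\[
\sup_D\sum_{I\in D}\psi(\xi(I))<\infty,\qquad
\lim_{\delta\downarrow0}\sup_{|D|<\delta}\sum_{I\in D}\psi(\xi(I))\le\eta^{-p/2}\Lambda_p(\psi).
\]
\end{proposition}

\begin{proof}
By scaling we may take $\eta=1$. Fix $\lambda>\Lambda_p(\psi)$ and $1<\beta<\sqrt2$, and put
\[
\lambda'=\beta^{2p+1}\lambda,\qquad x_n=\beta^{-n},\qquad\tau_n=\psi(x_n)/\lambda',
\]
\[
u_n=x_{n+1}^2(\beta\tau_n)^{-2/p}=x_{n-1}^2\big(\lambda/\psi(x_n)\big)^{2/p}.
\]
On $[x_n,x_{n-1}]$ the exponential in \eqref{Lambda} is at least $e^{-u_n}$, so $\sum e^{-u_n}<\infty$. Consider only $n$ so large that $u_n\ge1$ and $\tau_n\le1$.

For $j\ge0$ let $\mathcal J_{n,j}$ consist of the intervals of length $\beta^{1-j}\tau_n$, cut off at $1$, whose left end points are the multiples of $(\beta-1)\beta^{-j}\tau_n$ in $[0,1)$. Let $Z_n$ count the pairs $(j,J)$ with $J\in\mathcal J_{n,j}$ and $\xi(J)>x_{n+1}$. Then
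\[
\E Z_n\le\frac C{\tau_n}\sum_{j\ge0}\beta^j\exp\big(-u_n\beta^{2j/p}\big)\le\frac C{\tau_n}e^{-u_n},
\]
so that $\sum_n\psi(x_n)Z_n<\infty$ almost surely.

An interval with length in $(\beta^{-j-1}\tau_n,\beta^{-j}\tau_n]$ lies in some member of $\mathcal J_{n,j}$. Since $\beta^2<2$, no member contains two such intervals that do not overlap. Hence a dissection has at most $Z_n$ intervals with $|I|\le\tau_n$ and $\xi(I)>x_{n+1}$. On the other hand, if $\xi(I)\le x_n$ and $|I|>\tau_n$, then $\psi(\xi(I))\le\lambda'|I|$. Sorting the intervals by the $n$ for which $x_{n+1}<\xi(I)\le x_n$, we obtain for every large $n_1$
\[
\sum_{I\in D:\ \xi(I)\le x_{n_1}}\psi(\xi(I))\le\lambda'+\sum_{n\ge n_1}\psi(x_n)Z_n .
\]
There are at most $Z_{n_1}+1/\tau_{n_1}$ other intervals, each contributing at most $\psi(\xi([0,1]))$. As $Z_{n_1}$ is finite, there are none once the mesh is small. Let $n_1\to\infty$, $\beta\downarrow1$ and $\lambda\downarrow\Lambda_p(\psi)$.
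\end{proof}

\section{Integrability of $\psi$-variation}

\subsection{Gaussian rough paths}

Let $X$ be as in the introduction, with $1\le\rho<2$ and $p=2\rho$, realized as the coordinate process on its abstract Wiener space. For an interval $I$ put
\[
w(I)=\sum_{i=1}^d\sup_{D,D'\subset I}\ \sum_{J\in D,\,J'\in D'}\big|\E X^i_JX^i_{J'}\big|^\rho .
\]
Our assumption is $w([0,1])<\infty$. Fix $p'\in(p,4)$. We use three facts due to Friz and Victoir; see \cite{FVa}, \cite[Chapter 15]{FV}, and \cite{FVn} for the comparison of the two notions of two-dimensional variation.
\begin{itemize}
\item[(a)] $\HH\subset C^{\rho\var}$.
\item[(b)] The step-$3$ lifts of the piecewise linear interpolations of $X$ converge to $\X$ in $p'$-variation, in probability, as the mesh tends to zero.
\item[(c)] $(\E\|\X_I\|^m)^{1/m}\le C\sqrt m\,w(I)^{1/p}$ for all $m\ge1$.
\end{itemize}
Fix $N\ge3$ and write $\X$ also for the Lyons extension to $G^N(\R^d)$. Let $F:G^N(\R^d)\to[0,\infty)$ be continuous with $F(\delta_\lambda\mathbf g)=\lambda F(\mathbf g)$ for $\lambda>0$, and set
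\[
V_{\psi,F}(\mathbf x)=\sup_D\sum_{I\in D}\psi\big(F(\mathbf x_I)\big),\qquad
\sigma_{q,F}=\sup_{|h|_\HH\le1}\sup_D\Big(\sum_{I\in D}F\big(S_N(h)_I\big)^q\Big)^{1/q}.
\]
Theorem \ref{thm:main} is the case $N=3$, $F=\|\cdot\|$ of the following result.

\begin{theorem}\label{thm:general}
Let $q\ge1$ and let $\psi$ be a gauge with $\Lambda_p(\psi)<\infty$ and $\psi(x)\le Cx^q$ for all $x$. Put $f=V_{\psi,F}(\X)^{1/q}$ and $g(h)=V_{\psi,F}(S_N(h))^{1/q}$.

(i) If $\HH\subset C^{q\var}$, then $\overline\sigma<\infty$ and \eqref{limits} holds. In particular $f$ has a Gauss tail.

(ii) If in addition $\psi(x)\le x^q$ for all $x$ and $\psi(x)\sim x^q$ at infinity, then $\underline\sigma=\overline\sigma=\sigma_{q,F}$.

(iii) If $\HH\not\subset C^{q\var}$, $F=\|\cdot\|$ and $\liminf_{x\to\infty}\psi(x)/x^q>0$, then $x^{-2}\log\PP(f>x)\to0$.
\end{theorem}

\begin{remark}\label{rem:fail}
Let $3/2\le\rho<2$ and let $\phi$ be a continuous function whose $q$-variation is finite exactly for $q\ge\rho$. To each component of a fractional Brownian motion with Hurst parameter $1/(2\rho)$, add an independent Gaussian multiple of $\phi$. The covariance has finite $\rho$-variation. The paths have finite $p'$-variation only for $p'>2\rho$, and $\HH\subset C^{q\var}$ only for $q\ge\rho$. So \eqref{CYR} fails for every choice of exponents, while Theorem \ref{thm:general} applies with $q=\rho$.
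\end{remark}

In proving the theorem we may assume that
\begin{equation}\label{holder}
w(I)\le C|I|.
\end{equation}
Indeed, $w$ is superadditive, since grids on adjacent intervals can be concatenated. By continuity of the covariance, $w([s,t])=\sup_{s<s'<t'<t}w([s',t'])$. The function $\phi(t)=(t+w([0,t]))/(1+w([0,1]))$ is strictly increasing, so $\tau(u)=\inf\{t:\phi(t)\ge u\}$ is continuous, nondecreasing and onto $[0,1]$. If $\tau(u)<s'<t'<\tau(v)$, then $w([s',t'])\le C(\phi(t')-\phi(s'))\le C(v-u)$. Thus $X\circ\tau$ satisfies \eqref{holder}. Its lift is $\X\circ\tau$, and no quantity in the theorem is affected by the time change.

Under \eqref{holder}, the variables $\xi(I)=\|\X\|_{p'\var;I}$ satisfy \eqref{subg} for some $\eta>0$. This follows from (c) and the Garsia--Rodemich--Rumsey lemma, applied on $I$ rescaled to $[0,1]$.

\subsection{Cross integrals}

Let $\DD_k$ be the set of dyadic intervals of length $2^{-k}$, let $J^-$ and $J^+$ be the halves of $J$, and let $x^{(n)}$ be the linear interpolation of $x$ on the grid $2^{-n}\mathbb Z$. For scalar paths $x,z$, for $I=[s,t]\in\DD_k$ and for $l\ge k$ put
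\[
Y_{I,l}(x,z)=\sum_{J\in\DD_l,\ J\subset I}\big(x_{J^-}z_{J^+}-x_{J^+}z_{J^-}\big).
\]
Inserting midpoints one at a time gives, for $n\ge k$,
\begin{equation}\label{expansion}
\int_s^tx^{(n)}_{s,u}\,\mathrm{d}z^{(n)}_u=\frac12x_Iz_I+\frac12\sum_{l=k}^{n-1}Y_{I,l}(x,z).
\end{equation}

We use the noncommutative Khintchine inequality in the form \cite[Theorem 4.1.1]{Tr}: a $d_1\times d_2$ matrix $T$ with centered, jointly Gaussian entries satisfies
\begin{equation}\label{NCK}
\E\|T\|_{\rm op}\le\sqrt{2v\log(d_1+d_2)},\qquad v=\max\big(\|\E T^*T\|_{\rm op},\|\E TT^*\|_{\rm op}\big).
\end{equation}

\begin{lemma}\label{lem:matrix}
Assume \eqref{holder} and let $\gamma=1/\rho-1/2>0$. For all $i,j$ and $l\ge k$,
\[
\E\sup_{|h|_\HH\le1}\Big(\sum_{I\in\DD_k}Y_{I,l}(h^i,X^j)^2\Big)^{1/2}\le C\sqrt{l+1}\;2^{-\gamma l-k/4}.
\]
If $i\ne j$, then also $\|Y_{I,l}(X^i,X^j)\|_{L^2}\le C2^{-\gamma l-k/2}$ for $I\in\DD_k$.
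\end{lemma}

\begin{proof}
We treat the products $x_{J^-}z_{J^+}$; the others are handled in the same way. Consider the positive semidefinite matrices
\[
\Gamma_{JJ'}=\E X^i_{J^-}X^i_{J'^-},\qquad\Sigma_{JJ'}=\E X^j_{J^+}X^j_{J'^+},\qquad J,J'\in\DD_l .
\]
For $I,I'\in\DD_k$ let $\Sigma[I,I']$ be the block with $J\subset I$ and $J'\subset I'$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. By \eqref{holder} and Cauchy--Schwarz, all entries are at most $C2^{-l/\rho}$ in modulus. The $\rho$-th powers of the entries of $\Sigma[I,I]$ sum to at most $C2^{-k}$. As $(2-\rho)/\rho=2\gamma$, it follows that
\begin{equation}\label{HS}
\|\Sigma[I,I]\|_2\le C2^{-\gamma l-k/2},\qquad\|\Sigma\|_2\le C2^{-\gamma l},
\end{equation}
and likewise for $\Gamma$. For $i\neq j$, the variable $\sum_{J\subset I}X^i_{J^-}X^j_{J^+}$ has second moment $\sum_{J,J'\subset I}\Gamma_{JJ'}\Sigma_{JJ'}$, so \eqref{HS} proves the last claim.

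Now define $T:\HH\to\R^{\DD_k}$ by $(Th)_I=\sum_{J\subset I}h^i_{J^-}X^j_{J^+}$. We have $h^i_{J^-}=\langle h,\mathsf e_J\rangle_\HH$ for vectors $\mathsf e_J$ with Gram matrix $\Gamma$. Restricted to their span, $T$ is a Gaussian matrix with $2^k$ rows and at most $2^l$ columns. For $|h|_\HH\le1$,
\[
\E|Th|^2\le\max_I\|\Sigma[I,I]\|_{\rm op}\sum_J(h^i_{J^-})^2\le\max_I\|\Sigma[I,I]\|_2\,\|\Gamma\|_2 .
\]
For a unit vector $c\in\R^{\DD_k}$, Cauchy--Schwarz gives
\begin{align*}
\E|T^*c|_\HH^2&=\sum_{I,I'}c_Ic_{I'}\sum_{J\subset I,\,J'\subset I'}\Gamma_{JJ'}\Sigma_{JJ'}\\
&\le\|\Gamma\|_2\Big(\sum_{I,I'}c_I^2c_{I'}^2\|\Sigma[I,I']\|_2^2\Big)^{1/2}\le\|\Gamma\|_2\max_I\|\Sigma[I,I]\|_2 .
\end{align*}
The last step uses $\|\Sigma[I,I']\|_2^2\le\|\Sigma[I,I]\|_2\|\Sigma[I',I']\|_2$. To see this, write $\Sigma[I,I']=P_I^*P_{I'}$ and apply Cauchy--Schwarz to $\operatorname{tr}(P_IP_I^*P_{I'}P_{I'}^*)$. Hence $v\le C2^{-2\gamma l-k/2}$, and \eqref{NCK} completes the proof.
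\end{proof}

\begin{corollary}\label{cor:U}
Assume \eqref{holder} and let $0<\alpha<1/p$. There is an almost surely finite Borel function $U\ge1$ with the following properties whenever $U(\omega)<\infty$.

(i) $\|S_2(\omega^{(n)})_{s,t}\|\le U|t-s|^\alpha$ for all $n$ and all $s<t$ in $2^{-n}\mathbb Z\cap[0,1]$.

(ii) For every $h\in\HH$, the numbers
\[
\zeta_I=\sup_{n\ge k}\Big|\int_s^th^{(n)}_{s,u}\otimes\mathrm{d}\omega^{(n)}_u\Big|,\qquad I=[s,t]\in\DD_k,
\]
satisfy $\sum_{I\text{ dyadic}}|I|^{-2\alpha}\zeta_I^2\le U^2|h|_\HH^2$.
\end{corollary}

\begin{proof}
Let $\alpha<\alpha'<1/p$. By \eqref{expansion}, the last claim of Lemma \ref{lem:matrix} and the equivalence of moments in a fixed Wiener chaos, the variable $\sup_{n\ge k}\|S_2(X^{(n)})_I\|$ has $L^m$-norm at most $C_m|I|^{1/p}$ for $I\in\DD_k$. Sum $m$-th powers over all dyadic $I$, with $m$ large. This shows that these variables are bounded by $U'|I|^{\alpha'}$, with $U'$ finite almost surely. An interval with end points on the grid $2^{-n}\mathbb Z$ is a union of dyadic intervals of generations at most $n$, with at most two from each generation. The triangle inequality now gives (i).

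For (ii) use \eqref{expansion} again. By (a), its first term contributes at most
\[
\sum_k2^{2\alpha k}\sum_{I\in\DD_k}|h_I|^2|\omega_I|^2\le U'^2\sum_k2^{-2(\alpha'-\alpha)k}|h|^2_{\rho\var}\le CU'^2|h|_\HH^2 .
\]
By Minkowski's inequality, the remaining terms contribute at most $|h|_\HH^2$ times the square of
\[
\sum_{i,j}\sum_k\sum_{l\ge k}2^{\alpha k}\sup_{|h'|_\HH\le1}\Big(\sum_{I\in\DD_k}Y_{I,l}(h'^i,\omega^j)^2\Big)^{1/2}.
\]
This has finite expectation by Lemma \ref{lem:matrix}, because $\alpha<1/(2\rho)<\gamma+1/4$.
\end{proof}

\subsection{Translating rough paths}

By (b) there is a subsequence along which $S_3(\omega^{(n)})$ converges in $p'$-variation almost surely. Let $\Omega_0$ be the set on which it converges and $U$ is finite (the exponent $\alpha$ is chosen below), and let $\X(\omega)$ be the limit. An inclusion $\HH\subset C^{\kappa\var}$ is continuous by the closed graph theorem.

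\begin{proposition}\label{prop:translate}
Assume \eqref{holder} and $\HH\subset C^{\kappa\var}$ with $1\le\kappa\le\rho$. There are a constant $C$ and exponents $\nu_1,\nu_2$ with
\begin{equation}\label{nu}
0<\nu_j<\min\big(p,(j+1)\kappa\big)
\end{equation}
such that the following holds for all $\omega\in\Omega_0$ and $h\in\HH$ with $\omega+h\in\Omega_0$. There are nonnegative interval functions $e_1,e_2$ such that $e_j^{\nu_j}$ is superadditive,
\begin{equation}\label{total}
e_j([0,1])\le C\big(U(\omega)^j|h|_\HH\big)^{1/(j+1)},
\end{equation}
and, for every interval $I$ and $1\le k\le N$,
\begin{equation}\label{translate}
\big|\X(\omega+h)^k_I-S_N(h)^k_I\big|\le Ce(I)\big(y(I)+e(I)\big)^{k-1}.
\end{equation}
Here $y(I)=|h|_{\kappa\var;I}$, $\xi(I)=\|\X(\omega)\|_{p'\var;I}$ and $e=\xi+e_1+e_2$.
\end{proposition}

\begin{proof}
\underline{Step 1:} \emph{Exponents.} We choose $\alpha\in(1/4,1/p)$, an exponent $\theta$ and a superadditive function $\varpi$ as follows.

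Case A: $1/\kappa+1/p>1$. Take $\alpha>1-1/\kappa$, $\theta=\kappa$ and $\varpi=y^\kappa$.

Case B: $1/\kappa+1/p\le1$. Take any $\alpha\in(1/4,1/p)$, $\theta=2$ and
\[
\varpi(I)=y(I)^2+U^{-2}\sum_{J\subset I\text{ dyadic}}|J|^{-2\alpha}\zeta_J^2 .
\]
In both cases put $u=\varpi^{1/\theta}$ and $a(I)=U|I|^\alpha$. Then $y\le u$, and $u([0,1])\le C|h|_\HH$ by Corollary \ref{cor:U}. Define
\[
e_j=(a^ju)^{1/(j+1)},\qquad\nu_j=\frac{j+1}{j\alpha+1/\theta}.
\]
Then \eqref{total} holds, and $e_j^{\nu_j}$ is superadditive by H\"older's inequality. Condition \eqref{nu} says that $j\alpha+1/\theta$ exceeds both $1/\kappa$ and $(j+1)/p$. In Case A this follows from $1/\theta=1/\kappa\ge2/p$ and $2\alpha>1/p$. In Case B we have $p\ge3$ and $1/\kappa\le1-1/p<3/4$, whereas $\alpha+1/2>3/4$ and $2\alpha+1/2>1$. So \eqref{nu} holds in both cases.

\underline{Step 2:} \emph{Mixed integrals.} Fix $n$ and consider the iterated integrals of the pair $(\omega^{(n)},h^{(n)})$ over an interval $I$ with end points on the grid $2^{-n}\mathbb Z$. We denote them by words, so that $[h\omega]_I=\int h^{(n)}\otimes\mathrm{d}\omega^{(n)}$, with the integrand started from $0$ at the left end of $I$. All constants will be independent of $n$. On a single step of the grid, an integral of order $k$ is the product of the increments divided by $k!$. Corollary \ref{cor:U} gives $|[\omega]|\le a$ and $|[\omega\omega]|\le Ca^2$. Moreover $|[h]|\le y$, and $|[hh]|\le Cy^2$ by Lemma \ref{lem:young}, as $\kappa<2$. We claim that
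\begin{equation}\label{second}
|[h\omega]|+|[\omega h]|\le Cau .
\end{equation}
By integration by parts it suffices to treat $[h\omega]$. In Case A, the defect in Chen's relation is at most $ay$, and Lemma \ref{lem:young} applies because $\alpha+1/\kappa>1$. In Case B, split $I=[s,t]$ into consecutive dyadic intervals $J=[s_J,t_J]$ of generations at most $n$, with at most two from each generation. Then
\[
|[h\omega]_I|\le\sum_J\big(\zeta_J+|h_{s,s_J}||\omega_J|\big)\le2Uu(I)\sum_J|J|^\alpha\le Ca(I)u(I).
\]

Now consider words of length three. If the word has two letters $\omega$ and one letter $h$, then by \eqref{second} its defect is at most $C(a\cdot au+a^2y)\le Ca^2u$. If it has one letter $\omega$ and two letters $h$, its defect is at most $C(y\cdot au+y^2a)\le Cyau$. The same bounds hold for the integrals over single steps. Since $2\alpha+1/\theta>1$ and $1/\kappa+\alpha+1/\theta>1$, Lemma \ref{lem:young} bounds these words by $Ca^2u=Ce_2^3$ and $Cyau=Cye_1^2$, respectively.

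\underline{Step 3:} \emph{Passage to the limit.} The difference
\[
S_3(\omega^{(n)}+h^{(n)})-S_3(\omega^{(n)})-S_3(h^{(n)})
\]
vanishes at level one and is the sum of the mixed words at levels two and three. Let $n\to\infty$ along the subsequence. We have $S_3(h^{(n)})\to S_3(h)$ by Young's theory, and $|\X(\omega)^k_I|\le C\xi(I)^k$. Writing $\Delta^k=\X(\omega+h)^k-S_N(h)^k$, we obtain
\[
|\Delta^1|\le\xi,\qquad|\Delta^2|\le C(\xi^2+e_1^2),\qquad|\Delta^3|\le C(\xi^3+e_2^3+ye_1^2)
\]
on intervals with dyadic rational end points. The left sides are continuous and the right sides increase with $I$, so these bounds hold on all intervals. This is \eqref{translate} for $k\le3$.

Let $k\ge4$ and assume \eqref{translate} at lower levels. For $s<r<t$,
\[
\Delta^k_{s,t}-\Delta^k_{s,r}-\Delta^k_{r,t}=\sum_{i=1}^{k-1}\Big(\Delta^i_{s,r}\otimes\X(\omega+h)^{k-i}_{r,t}+S_N(h)^i_{s,r}\otimes\Delta^{k-i}_{r,t}\Big),
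\]
which is at most $Ce(y+e)^{k-1}$ evaluated on $[s,t]$. The $p'$-th powers of $\xi,e_1,e_2$ and $y$ are superadditive, and $k/p'>1$, so Lemma \ref{lem:young} applies on any dissection. The Riemann sums of $\Delta^k$ vanish as the mesh tends to zero, since both rough paths are continuous and of finite $p'$-variation. This proves \eqref{translate}.
\end{proof}

\begin{corollary}\label{cor:F}
In the setting of Proposition \ref{prop:translate}, for every $\eps>0$ there is a deterministic $C_\eps$ such that
\[
\big|F(\X(\omega+h)_I)-F(S_N(h)_I)\big|\le\eps^2y(I)+C_\eps e(I).
\]
\end{corollary}

\begin{proof}
Both group elements have norm at most $C(y+e)$. If $e\le\eta y$ with $\eta\le1$ and $y>0$, then after dilation by $1/y$ they lie in a fixed compact set and their coordinates differ by at most $C\eta$. For small $\eta$, uniform continuity of $F$ gives the bound $\eps^2y$. In the remaining cases both values of $F$ are at most $C(1+1/\eta)e$.
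\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) Let $\kappa=\min(q,\rho)$, so that $\HH\subset C^{\kappa\var}$ by the assumption and (a). For every dissection, $\sum_Iy(I)^q\le C|h|_\HH^q$. Hence $g(h)\le C|h|_\HH$ and $\overline\sigma<\infty$. It remains to verify \eqref{sandwich}.

Fix $\eps\in(0,1)$. For an interval $I$ write $P=F(\X(\omega+h)_I)$, $Q=F(S_N(h)_I)$ and $b=\eps^2y(I)+C_\eps e(I)$, so that $|P-Q|\le b$. If $b\le\eps Q$, then $(1-\eps)Q\le P\le(1+\eps)Q$. Otherwise $P,Q\le2b/\eps$. In either case
\begin{equation}\label{pointwise}
\psi((1-\eps)Q)-\psi(2b/\eps)\le\psi(P)\le\psi((1+\eps)Q)+\psi(2b/\eps).
\end{equation}
With $C'=8C_\eps/\eps$, monotonicity gives
\[
\psi(2b/\eps)\le\psi(8\eps y)+\psi(C'\xi)+\psi(C'e_1)+\psi(C'e_2).
\]
We sum these four terms over a dissection. The first contributes at most $C\eps^q|h|_\HH^q$, with $C$ independent of $\eps$. By Proposition \ref{prop:test}, the second contributes at most an almost surely finite variable $U''(\omega)$, which does not depend on $h$. Choose $M$ such that $E=\{\omega\in\Omega_0:U\le M,\ U''\le M\}$ has measure at least $1/2$.

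For the last two terms let $\nu=\max(\nu_j,q)$. Then $\psi(x)\le Cx^\nu$ for all $x$. This is assumed if $\nu=q$, and it follows from \eqref{small} and the assumption if $q<\nu<p$. Since $e_j^\nu$ is superadditive, \eqref{total} gives on $E$
\[
\sum_I\psi(C'e_j(I))\le C''|h|_\HH^{\nu/(j+1)},\qquad\text{where }\ \frac\nu{j+1}<q\ \text{ by \eqref{nu}.}
\]
Altogether $\sum_I\psi(2b/\eps)\le(c\eps|h|_\HH+C''')^q$ on $E$, with $c$ independent of $\eps$. Sum \eqref{pointwise}, take the supremum over dissections, and take $q$-th roots. This gives \eqref{sandwich}, and Theorem \ref{thm:fernique} applies.

(ii) Clearly $g(h)\le\sigma_{q,F}|h|_\HH$. For fixed $h$ and $D$,
\[
\liminf_{r\to\infty}\frac{g(rh)^q}{r^q}\ge\sum_{I\in D}F\big(S_N(h)_I\big)^q ,
\]
so $\underline\sigma\ge\sigma_{q,F}$.

(iii) Take $h$ with $|h|_\HH=1$ and infinite $q$-variation. For fixed $D$ we have $f^q\ge c\sum_{I\in D}|X_I|^q-C_D$, with $c>0$ independent of $D$. By duality, $(\sum_I|X_I|^q)^{1/q}$ dominates a linear functional of $X$ whose value at $h$ is $s_D=(\sum_I|h_I|^q)^{1/q}$. The standard deviation of this functional is at least $s_D$. Hence $\liminf x^{-2}\log\PP(f>x)\ge-1/(2c^{2/q}s_D^2)$, and $s_D$ can be made arbitrarily large.
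\end{proof}

\subsection{The condition on the covariance}

One might hope that Theorem \ref{thm:general} needs only the existence of a lift. It does not hold in that generality.

\begin{proposition}\label{prop:counter}
Let $\rho>2$ and $q=8/5$. There are $p_0<4$ and a continuous, centered Gaussian process in $\R^2$, with independent components and covariance of finite $\rho$-variation, such that:
\begin{itemize}
\item[(i)] $\HH\subset C^{q\var}$;
\item[(ii)] $X$ has bounded variation on every $[\delta,1]$, and the lifts of its truncations converge almost surely in $p_0$-variation to a rough path $\X$;
\item[(iii)] for $\psi(x)=\min(x^{p_0},x^q)$, the variable $V_\psi(\X)^{1/q}$ is finite but has no Gauss tail.
\end{itemize}
\end{proposition}

\begin{proof}
Choose an integer $M\ge3$ so large that $b=M/4+3/10$ satisfies $2b\rho>M+2$. Then choose $p_0<4$ with $bp_0>M+1$. For $n=2,4,8,\dots$ put $m=n^M$ and $a=n^{-b}$. Let $\gamma_n$ be the loop which runs through the $m$ triangles with vertices $0,ag_i,ag_i'$. Here all $g_i,g_i'$ are independent standard Gaussian vectors in $\R^2$, chosen afresh for each $n$. On $[1/n,2/n]$ let $X$ run through $\gamma_n$ and then its reversal, $n$ times in a row, linearly and spending equal time on each edge. Set $X_0=0$.

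By convexity, the variations of piecewise linear or bilinear functions can be computed at the vertices. The $n$-th block of the covariance therefore has $\rho$-variation at most $Ca^2(mn^2)^{1/\rho}$. The $n$-th block of a Cameron--Martin path of norm one has $q$-variation at most
\[
Can^{1/q}m^{1/q-1/2}=Cn^{13/40-M/8}.
\]
Both bounds are summable over our values of $n$. This gives the claim on the covariance, and (i).

The step-$3$ signature of a triangle vanishes at level one and is centered at levels two and three. Such signatures add under concatenation. Hence the CC norm of $l$ consecutive triangles has $L^{p_0}$-norm at most $Cal^{1/4}$. Split each interval of a dissection into at most two incomplete triangles and dyadic runs of complete ones. Minkowski's inequality then gives
\[
\big(\E\|S_3(\gamma_n)\|_{p_0\var}^{p_0}\big)^{1/p_0}\le Cam^{1/p_0}\sum_{j\ge0}2^{j(1/4-1/p_0)}\le Cam^{1/p_0}.
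\]
A loop followed by its reversal has trivial signature. So the $p_0$-th power of the $p_0$-variation of the $n$-th block has expectation at most $Cnma^{p_0}=Cn^{M+1-bp_0}$. This is summable, which proves continuity, (ii) for the truncations $X1_{[1/n,1]}$, and finiteness of $V_\psi(\X)$.

Given the $g_i'$, the area of $\gamma_n$ is Gaussian with variance $\frac14a^4\sum|g_i'|^2$, and this exceeds $a^4m/4$ with probability at least $1/2$. Hence the area exceeds $1$ with probability at least $c\exp(-Ca^{-4}/m)=c\exp(-Cn^{6/5})$. On that event $V_\psi(\X)\ge cn$. A Gauss tail for $V_\psi(\X)^{5/8}$ would bound this probability by $C\exp(-cn^{5/4})$, a contradiction.
\end{proof}

\section{Applications}

\subsection{Exact variation of fractional Brownian rough paths}

Let $X$ be a fractional Brownian motion with Hurst parameter $H\in(1/4,1/2]$. It satisfies \eqref{holder} with $\rho=1/(2H)$ \cite[Chapter 15]{FV}, so $p=1/H$. Put
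\[
\sigma_F=\sup_{|h|_\HH\le1}F\big(S_N(h)_{0,1}\big).
\]
The overall scheme of the next proof is Taylor's, with a Vitali covering for the lower bound.

\begin{theorem}\label{thm:exact}
Assume $\sigma_F>0$. For every gauge $\psi$, almost surely,
\[
\lim_{\delta\downarrow0}\sup_{|D|<\delta}\sum_{I\in D}\psi\big(F(\X_I)\big)=(2\sigma_F^2)^{p/2}\Lambda_p(\psi),
\]
and $V_{\psi,F}(\X)$ is finite if and only if $\Lambda_p(\psi)$ is.
\end{theorem}

\begin{proof}
\underline{Step 1:} \emph{Upper bound.} Let $\xi_F(I)=\sup_{J\subset I}F(\X_J)$, which has the law of $|I|^H\xi_F([0,1])$. By Corollary \ref{cor:F} with $\kappa=\rho$ and by \eqref{total}, Theorem \ref{thm:fernique} applies to $f=\xi_F([0,1])$ and $g(h)=\sup_JF(S_N(h)_J)$. By scaling, the supremum of $F(S_N(h)_J)$ over the unit ball is $|J|^H\sigma_F$, so $\overline\sigma=\sigma_F$. Thus $\xi_F$ satisfies \eqref{subg} for every $\eta<1/(2\sigma_F^2)$. Proposition \ref{prop:test} gives the upper bound, and finiteness when $\Lambda_p(\psi)<\infty$.

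\underline{Step 2:} \emph{A divergent series.} Let $0<\lambda<(2\sigma_F^2)^{p/2}\Lambda_p(\psi)$. Choose $\beta>1$ and $0<\sigma<\sigma_F$ with $\beta\lambda<(2\sigma^2)^{p/2}\Lambda_p(\psi)$, so that
\[
\int_0^1\exp\Big(-\frac{x^2}{2\sigma^2}\Big(\frac{\beta\lambda}{\psi(x)}\Big)^{2H}\Big)\frac{\mathrm{d}x}x=\infty .
\]
For large $j$ put $\tau_j=\beta^{-j}$, choose $\varphi_j$ with $\psi(\varphi_j)=\lambda\tau_j$, and let $v_j=\varphi_j\tau_j^{-H}$. Then $\varphi_j\downarrow0$. On $[\varphi_j,\varphi_{j-1}]$ we have $\psi\le\beta\lambda\tau_j$, so this interval contributes at most $\int_{v_j}^\infty e^{-v^2/(2\sigma^2)}\mathrm{d}v/v$. For a standard Gaussian $\ell$ it follows that
\begin{equation}\label{diverge}
\sum_j\PP(\ell>v_j/\sigma)=\infty .
\end{equation}
(If $v_j<1$ infinitely often, this is trivial.)

\underline{Step 3:} \emph{Large increments.} Use the Mandelbrot--Van Ness representation $X_t=\int K(t,u)\,\mathrm{d}W_u$, with $W$ a two-sided Brownian motion. The map $k\mapsto h=\int K(\cdot,u)k(u)\,\mathrm{d}u$ takes the unit ball of $L^2(\R,\R^d)$ onto that of $\HH$, and $S_N$ is continuous on $C^{\rho\var}$. We can therefore choose $k$ of norm one, supported in some $[-L,L]$, with $F(S_N(h)_{0,1})>\sigma$. Let $\ell=\int k\cdot\mathrm{d}W$.

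The law of $X$ given $\ell>u$ is that of $X+(\ell_u-\ell)h$, where $\ell_u$ is independent of $W$ and distributed as $\ell$ given $\ell>u$. This law is absolutely continuous, so it is carried by $\Omega_0$. Moreover $(\ell_u-\ell)/u\to1$ in probability. Corollary \ref{cor:F} and \eqref{total} now give
\begin{equation}\label{cond}
\PP\big(F(\X_{0,1})\le\sigma u\ \big|\ \ell>u\big)\to0\quad\text{as }u\to\infty .
\end{equation}

Fix $t\in(0,1)$. For large $j$ let
\[
s_j=t+(L+1)\tau_j,\qquad I_j=[s_j,s_j+\tau_j],\qquad\ell_j=\tau_j^{-1/2}\int k\Big(\frac{u-s_j}{\tau_j}\Big)\cdot\mathrm{d}W_u .
\]
The pair $(\ell_j,\tau_j^{-H}F(\X_{I_j}))$ has the law of $(\ell,F(\X_{0,1}))$. The variable $\ell_j$ depends only on the increments of $W$ in $[t+\tau_j,t+(2L+1)\tau_j]$. Choose an integer $m$ with $\beta^m\ge2L+1$, and restrict $j$ to a residue class modulo $m$ on which \eqref{diverge} still holds. The $\ell_j$ are then independent.

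The terms of a divergent positive series can be decreased so that they tend to zero while the series still diverges. So there are $u_j\ge v_j/\sigma$ with $u_j\to\infty$ and $\sum\PP(\ell>u_j)=\infty$. Let $Z_n$ count the $j\le n$ with $\ell_j>u_j$, and let $Z_n'$ count those among them with $F(\X_{I_j})\le\sigma u_j\tau_j^H$. By independence $Z_n/\E Z_n\to1$ in probability, and $\E Z_n'=o(\E Z_n)$ by \eqref{cond}. The nondecreasing sequence $Z_n-Z_n'$ therefore tends to infinity almost surely. Hence $F(\X_{I_j})\ge\varphi_j$, and so $\psi(F(\X_{I_j}))\ge\lambda|I_j|$, for infinitely many $j$.

\underline{Step 4:} \emph{Covering.} By Fubini's theorem the following holds almost surely. For almost every $t$ there are arbitrarily short intervals $I$ with $\psi(F(\X_I))\ge\lambda|I|$ and $\operatorname{dist}(t,I)\le(L+1)|I|$. Apply Vitali's theorem for regular families of closed sets \cite[Chapter IV]{Sa} to the sets $I\cup\{t\}$. For any $\delta,\eps>0$ it yields finitely many disjoint such intervals, each shorter than $\delta$, of total length at least $1-\eps$. Completing them to a dissection of mesh less than $\delta$ gives a sum of at least $(1-\eps)\lambda$. This proves the lower bound, and also that $V_{\psi,F}(\X)=\infty$ when $\Lambda_p(\psi)=\infty$.
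\end{proof}

\subsection{L\'evy's area and iterated integrals}

For Brownian motion, a path in the unit ball of $\HH$ has length at most one, and every path of length at most one has a reparametrization in that ball. Since $\|S_N(h)_I\|$ is at most the length of $h$ on $I$,
\[
\sigma_{q,F}=\sigma_F=\max\{F(\mathbf g):\|\mathbf g\|\le1\}\quad\text{for all }q\ge1 .
\]
Theorems \ref{thm:general} and \ref{thm:exact} thus determine the tail and the limiting variation of every iterated Stratonovich integral in terms of a single geometric constant.

\begin{proof}[Proof of Theorem \ref{thm:levy}]
Let $F$ be the square root of the absolute area. By the isoperimetric inequality, the largest signed area between a path of length one and its chord is attained by a semicircle, and equals $1/(2\pi)$. So $2\sigma_F^2=1/\pi$. Theorem \ref{thm:exact} gives (i), and Theorem \ref{thm:general} gives the first statement of (ii). As in \eqref{normV}, the norm lies between $|A_{0,1}|^{1/2}$ and $\max(1,V_\psi(A)^{1/q})$. Since $A_{0,1}$ has L\'evy's density $1/\cosh(\pi x)$, both bounds have logarithmic tail asymptotic to $-\pi x^2$.
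\end{proof}

\subsection{Rough differential equations}

We return to a general $X$ with $\rho<2$, and fix $p'\in(2\rho,4)$ and $a>0$. Following \cite{CLL}, let $\mathcal N_a$ be the largest number of consecutive intervals, starting at $0$, on each of which $\|\X\|_{p'\var}$ equals $a$.

\begin{corollary}\label{cor:CLL}
Let $1\le q\le\rho$ be such that $\HH\subset C^{q\var}$; the choice $q=\rho$ is always possible. Then
\[
\limsup_{n\to\infty}n^{-2/q}\log\PP(\mathcal N_a\ge n)\le-\frac{a^2}{2\sigma_q^2}.
\]
If $J$ is the Jacobian of the flow of $\mathrm{d}Y=\mathsf V(Y)\,\mathrm{d}\X$ at a given starting point, with $\mathsf V\in C_b^\infty$, then
\[
\PP\Big(\sup_{t\le1}|J_t|>e^x\Big)\le C\exp\big(-cx^{2/q}\big).
\]
In particular $\sup_t|J_t|$ has moments of all orders for every $\rho<2$.
\end{corollary}

\begin{proof}
The gauge $\psi(x)=\min(x^q,a^{q-p'}x^{p'})$ has $\Lambda_p(\psi)=0$ and satisfies the hypotheses of Theorem \ref{thm:general}(ii). On each interval counted by $\mathcal N_a$, all increments have norm at most $a$, so the $\psi$-variation there equals $a^q$. Hence $a^q\mathcal N_a\le V_\psi(\X)$, which gives the first claim.

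The deterministic estimate \cite[Corollary 4.6]{CLL} reads
\[
|J|_{p'\var}\le C\|\X\|_{p'\var}\exp(CM).
\]
Here $M$ is the supremum of $\sum_{I\in D}\|\X\|^{p'}_{p'\var;I}$ over those dissections for which every summand is below a fixed threshold. As before $M\le CV_\psi(\X)$. Moreover $\|\X\|_{p'\var}$ has a Gauss tail. The tail bound for $J$ follows, and $2/q>1$.
\end{proof}

\begin{remark}
(1) The constant in Corollary \ref{cor:CLL} cannot be improved in general. For Brownian motion $\sigma_1=1$ and $|B_1|\le a(\mathcal N_a+1)$, so $\log\PP(\mathcal N_a\ge n)\sim-a^2n^2/2$.

(2) For fractional Brownian motion with $1/4<H\le1/2$ one may take $q=1/(H+1/2)$ \cite{FGGR}. Theorem \ref{thm:main} then gives $\log\PP(V_\psi(\X)>x)\sim-x^{1+2H}/(2\sigma_q^2)$. Lower bounds with the exponent $1+2H$ for solutions of rough differential equations are proved in \cite{BGW}.
\end{remark}

\appendix

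\section{Appendix: Rough Paths}

We follow \cite{Ly,FV}. The free step-$N$ nilpotent group $G^N(\R^d)$ carries the dilations $\delta_\lambda$ and the CC norm $\|\cdot\|$. This norm is subadditive and is comparable to $\max_{k\le N}|\mathbf g^k|^{1/k}$, where $\mathbf g^k$ is the $k$-th tensor level. For $I=[s,t]$ we write $x_I=x_{s,t}=x_t-x_s$ and $\mathbf x_I=\mathbf x_{s,t}=\mathbf x_s^{-1}\otimes\mathbf x_t$. A dissection $D$ is identified with its set of intervals, $|D|$ is its mesh, and
\[
\|\mathbf x\|_{p\var;I}^p=\sup_{D\subset I}\sum_{J\in D}\|\mathbf x_J\|^p .
\]
For $h\in C^{\kappa\var}$ with $\kappa<2$, $S_N(h)$ is the step-$N$ signature defined by Young integration, and $\|S_N(h)_I\|\le C|h|_{\kappa\var;I}$. A random variable has a \emph{Gauss tail} if some positive multiple of its square is exponentially integrable.

We use the classical maximal inequality of Young and Lyons in the following form.

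\begin{lemma}\label{lem:young}
Let $w=\prod_iw_i^{\beta_i}$, where the $w_i\ge0$ are superadditive interval functions, $\beta_i>0$ and $\beta=\sum\beta_i>1$. Let $D$ be a dissection of $[s,t]$, and suppose that
\[
|\Xi_{u,v}-\Xi_{u,r}-\Xi_{r,v}|\le w([u,v])\quad\text{for all points }u<r<v\text{ of }D .
\]
Then $|\Xi_{s,t}-\sum_{I\in D}\Xi_I|\le C_\beta w([s,t])$. If also $|\Xi_I|\le w(I)$ for all $I\in D$, then $|\Xi_{s,t}|\le(C_\beta+1)w([s,t])$.
\end{lemma}

\begin{proof}
By H\"older's inequality $w^{1/\beta}$ is superadditive, and hence so is $w$. If $D$ has $m$ interior points, then one of them has neighbours $u<v$ with $w([u,v])\le(2/m)^\beta w([s,t])$. Removing that point changes the sum by at most this amount. Remove the points one after another and sum over $m$.
\end{proof}

\end{document}
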